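\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}

\title[Residue field and categorical Torelli theorem]{The residue field and the categorical Torelli theorem for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^n$ be a smooth Fano hypersurface of degree $d$ with $\gcd(n+1,d)=1$. Lin and Zhang proved that $X$ is determined by the Fourier--Mukai equivalence class of its Kuznetsov component. We give an elementary proof, which uses no dg enhancement, Hochschild cohomology, Jacobian ring or Mather--Yau theorem. We show that an equivalence preserves the residue field of the affine cone up to twist and shift, and then find the cone inside a first extension group of this object. The proof applies to every $\C$-linear exact equivalence, Fourier--Mukai or not. It also gives the categorical Torelli theorem with rotation functor.
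\end{abstract}

\maketitle

\section{Introduction}
A smooth complex Fano variety $X$ is determined by its bounded derived category, by a theorem of Bondal and Orlov \cite{BO}. The \emph{categorical Torelli problem} asks whether the Kuznetsov component $\Ku(X)\subset D^b(X)$ already suffices. Cubic threefolds were settled in \cite{BMMS}, and many later cases are surveyed in \cite{PS}. For a smooth hypersurface $X\subset\PP^n$ of degree $d\leq n$, the component is
\[
\Ku(X)=\langle\cO_X,\cO_X(1),\dots,\cO_X(n-d)\rangle^{\perp}.
\]
Lin and Zhang \cite[Theorem 1.4]{LZ} solved the problem for Fourier--Mukai equivalences when $\gcd(n+1,d)=1$. They pass to dg categories, find graded pieces of the Jacobian ring in the Serre algebra by means of the Hochschild cohomology computation of \cite{BFK}, and conclude with Donagi's form of the Mather--Yau theorem \cite{Don}. In this article we avoid all three steps and recover the points of $X$ from a single object of $\Ku(X)$.

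\subsection{Main results}
Throughout, an \emph{equivalence} is a $\C$-linear equivalence of categories commuting with the shift $[1]$, and functors are said to commute if they do so up to natural isomorphism. Every $\C$-linear exact equivalence qualifies, and in particular every Fourier--Mukai equivalence.

Let $S=\C[x_0,\dots,x_n]$, let $\m=(x_0,\dots,x_n)$, and let $\omega\in S_d$ be the equation of $X$. Orlov's theorem identifies $\Ku(X)$ with the category $\MF(\omega)$ of graded matrix factorizations. This category has a twist functor $(1)$, and the residue field $\kk=S/\m$ is one of its objects.

\begin{thm}\label{thm_residue}
Let $\omega$ and $\omega'$ define smooth hypersurfaces of degree $d\geq3$ in $\PP^n$, $n\geq2$.
\begin{enumerate}
\item If an equivalence $\Phi\colon\MF(\omega)\to\MF(\omega')$ commutes with the twist functors, then $\Phi(\kk)\cong\kk(a)[b]$ for some $a,b\in\Z$.
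\item Let $C_\omega\subset\Hom(\kk,\kk(-1)[1])$ be the set of those $\epsilon$ for which there is a nonzero morphism $u\colon F\to\kk$ in $\MF(\omega)$ with
\begin{equation}\label{eq_test}
\epsilon\circ u=0\qquad\text{and}\qquad\Hom(F,\kk(-j)[1])=0\ \text{ for all }j\geq2.
\end{equation}
There is a linear isomorphism $\C^{n+1}\to\Hom(\kk,\kk(-1)[1])$ carrying the affine cone $\{\omega=0\}$ onto $C_\omega$.
\end{enumerate}
\end{thm}

From this we deduce the theorem of Lin and Zhang, with the Fourier--Mukai hypothesis removed.

\begin{thm}\label{thm_torelli}
Suppose that $n\geq2$, $d\leq n$ and $\gcd(n+1,d)=1$. Two smooth hypersurfaces $X,X'\subset\PP^n$ of degree $d$ with equivalent Kuznetsov components are projectively equivalent. In particular $X\cong X'$.
\end{thm}

The idea is as follows. Coprimality forces an equivalence $\Phi$ to commute with the twist. Every natural transformation $\Id\to(1)$ vanishes on $\kk$; for $d\geq4$ this is simply because $\Hom(\kk,\kk(1))=0$. So the variables act by zero on $\Phi(\kk)$, which makes it a twisted shift of $\kk$. A vector $v\in\C^{n+1}$ gives a first order thickening of $\kk$ along the line $\C v$. The first condition in \eqref{eq_test} says that $u$ extends to this thickening. The second says that the relations of $F$ have degree at most one, so $u$ then extends to the whole line, and the line lies on the cone.

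Let $\rho_X$ be the \emph{rotation functor} of $\Ku(X)$, that is, $-\otimes\cO_X(1)$ followed by the left adjoint of the inclusion $\Ku(X)\subset D^b(X)$. If it is part of the data, coprimality is not needed.

\begin{thm}\label{thm_rotation}
Suppose that $n\geq2$ and $d\leq n$. Two smooth hypersurfaces $X,X'\subset\PP^n$ of degree $d$ are projectively equivalent if some equivalence $\Phi\colon\Ku(X)\to\Ku(X')$ satisfies $\Phi\circ\rho_X\cong\rho_{X'}\circ\Phi$.
\end{thm}

\begin{rem}
Besides the basic formalism of matrix factorizations and Serre functors, the proof of Theorem~\ref{thm_torelli} quotes only Theorem~\ref{thm_inputs}: Orlov's equivalence and the formula for the Serre functor. Both are inputs of \cite{LZ} as well, and we need only their triangulated versions. The description of the Serre algebra in \cite[Theorem 1.1]{LZ} is neither used nor reproved, and we do not treat weighted hypersurfaces.
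\end{rem}

\subsection{Related Work}
Huybrechts and Rennemo \cite{HR} introduced the route through the Jacobian ring, starting from the action of linear forms as natural transformations $\Id\to(1)$. For Fourier--Mukai equivalences, Theorem~\ref{thm_rotation} is due to them when $d\mid n+1$, to Pirozhkov \cite{Pir} apart from cubics of dimension at most three, and to Lin and Zhang \cite[Theorem 1.7]{LZ} in the stated range. The Fourier--Mukai case of Theorem~\ref{thm_torelli} has been extended to all $d\nmid n+1$ in \cite{LRZ,LZ26}, and to weighted hypersurfaces by Lin \cite{Lin}. These extensions also go through kernels and the Jacobian ring, and they cover cases that we do not.

Several ingredients below are borrowed. The expression of the twist through the Serre functor in Section~\ref{sec_torelli} is taken from \cite{LZ}. The splitting argument of Lemma~\ref{lem_split} is familiar in commutative algebra; see Takahashi \cite{Tak}, and Mifune \cite{Mif} for modules stably annihilated by the maximal ideal. The modules $L_v$ are point modules in the sense of \cite{ATV}. It is known that $\omega$ is encoded in the $A_\infty$-structure on the self-extensions of $\kk$, see \cite{Dyc}. Theorem~\ref{thm_residue}(2) is a substitute for this fact which needs only composition of morphisms. The plan of first recognizing special objects goes back to \cite{BO}. It is carried out in the Kuznetsov components of del Pezzo threefolds, using stability conditions, in \cite{BMMS,FLZ}.

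\subsection{Organization of the article}
Section~\ref{sec_mf} recalls graded matrix factorizations and the Koszul factorization. Section~\ref{sec_residue} contains the proof of Theorem~\ref{thm_residue}. Theorems~\ref{thm_torelli} and~\ref{thm_rotation} are deduced in Sections~\ref{sec_torelli} and~\ref{sec_rotation}.

\section{Category of graded matrix factorizations}\label{sec_mf}
The material of this section is standard. Here and in Section~\ref{sec_residue}, $\omega$ defines a smooth hypersurface $X\subset\PP^n$ of degree $d\geq3$, and $n\geq2$. In particular $\omega$ generates the ideal of $X$. Its partial derivatives are linearly independent, since they have no common zero in $\PP^n$. Modules are graded and their homomorphisms preserve degrees.

A \emph{factorization} of $\omega$ is a diagram of finitely generated $S$-modules
\[
F=\bigl(F_1\xrightarrow{\ A\ }F_0\xrightarrow{\ B\ }F_1(d)\bigr),\qquad BA=\omega,\quad AB=\omega,
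\]
where twists of maps are left out of the notation. It is \emph{free} if $F_0$ and $F_1$ are free, and \emph{minimal} if moreover $A$ and $B$ have entries in $\m$. The functor $(1)$ twists both modules. The shift is $F[1]=(F_0\xrightarrow{-B}F_1(d)\xrightarrow{-A}F_0(d))$, so that $[2]=(d)$. A finitely generated $S/(\omega)$-module $M$ is regarded as the factorization with $F_0=M$ and $F_1=0$.

The triangulated category $\MF(\omega)$ is the Verdier quotient of the homotopy category of factorizations by the totalizations of short exact sequences. It has the following properties; see \cite[\S3]{BFK}, \cite{BDFIK} and, for minimality, \cite{Eis}.
\begin{itemize}
\item[(F1)] A short exact sequence of factorizations gives an exact triangle, functorially in the sequence.
\item[(F2)] If $F$ is free, then $\Hom(F,G)$ is the space of maps of factorizations $F\to G$ modulo homotopy.
\item[(F3)] Every object is isomorphic to a minimal factorization.
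\end{itemize}
Thus $\MF(\omega)$ is equivalent to the homotopy category of free factorizations, which is the category used in \cite{Orl}.

\begin{thm}\label{thm_inputs}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 3.11]{Orl}} If $d\leq n$, there is a $\C$-linear exact equivalence $\MF(\omega)\simeq\Ku(X)$.
\item \textup{\cite[Theorem 1.2]{FK}} The Serre functor of $\MF(\omega)$ is $\mathbb{S}=(-n-1)[n+1]$.
\end{enumerate}
\end{thm}

By (F2), a morphism from a free factorization $F$ to a module $M$ is represented by a homomorphism $\psi\colon F_0\to M$ with $\psi A=0$. If $F$ is minimal, then $A$ and $B$ induce zero on homomorphisms to twists of $\kk$, so
\begin{equation}\label{eq_minimal}
\Hom(F,\kk(j))=\Hom_S(F_0,\kk(j)),\qquad
\Hom(F,\kk(j)[1])=\Hom_S(F_1,\kk(j)).
\end{equation}

Let $U\subset S_1$ be a space of linear forms with $\omega\in(U)$. Let $\iota$ be the Koszul differential on $\Lambda U\otimes S$, the odd $S$-linear derivation with $\iota(\ell\otimes1)=1\otimes\ell$ for $\ell\in U$. Choose $\gamma\in U\otimes S_{d-1}$ with $\iota\gamma=\omega$. The operator $\iota+\gamma\wedge$ has square $\omega$ and defines the \emph{Koszul factorization} $K=K(U,\gamma)$. It is minimal, with
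\begin{equation}\label{eq_koszul}
K_0=\bigoplus_{r\geq0}\Lambda^{2r}U\otimes S\bigl(r(d-2)\bigr),\qquad
K_1=\bigoplus_{r\geq0}\Lambda^{2r+1}U\otimes S\bigl(r(d-2)-1\bigr).
\end{equation}
The augmentation $K\to S/(U)$ is an isomorphism in $\MF(\omega)$. Indeed, its kernel is exact for $\iota$. So any map from a free factorization to the kernel can be removed by homotopies, one exterior degree at a time starting from the lowest, and the kernel is a zero object by (F2) and (F3).

The next lemma is read off from \eqref{eq_minimal} and \eqref{eq_koszul}; note that $\kk=S/(U)$ for $U=S_1$.

\begin{lem}\label{lem_hom}
Let $U$ be as above. In $\MF(\omega)$ we have:
\begin{enumerate}
\item $\End(\kk)=\C$ and $\dim\Hom(\kk,\kk(-1)[1])=n+1$;
\item $\Hom(S/(U),\kk(-j)[1])=0$ for $j\geq2$;
\item $\Hom(S/(U),\kk(1))$ is zero if $d\geq4$, and is $(\Lambda^2U)^*$ if $d=3$.
\end{enumerate}
\end{lem}

\section{The residue field}\label{sec_residue}
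For $v\in\C^{n+1}$, let $L_v$ be $\C[t]$ with $\deg t=1$ and with $x_i$ acting as $v_it$. A form $g$ of degree $e$ then acts as $g(v)t^e$. If $v\neq0$, then $L_v=S/(U_v)$, where $U_v$ is the space of linear forms vanishing at $v$. If also $\omega(v)=0$, then $L_v$ is an object of $\MF(\omega)$, and the quotient map $\pi\colon L_v\to\kk$ is a nonzero morphism by \eqref{eq_minimal}.

\subsection{Recognizing the residue field}
Multiplication by $x_i$ is a natural transformation $\Id\to(1)$ on $\MF(\omega)$, compatible with twists and shifts.

\begin{lem}\label{lem_split}
Let $E$ be an object of $\MF(\omega)$ with $\End(E)=\C$. If $x_i\colon E\to E(1)$ is zero for every $i$, then $E\cong\kk(a)[b]$ for some $a,b\in\Z$.
\end{lem}

\begin{proof}
Take $E$ minimal and put $E^i=E/(x_0,\dots,x_{i-1})E$, so that $E^0=E$. There are short exact sequences of factorizations
\[
0\to E^i(-1)\xrightarrow{\ x_i\ }E^i\to E^{i+1}\to0.
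\]
If $E^i$ is isomorphic in $\MF(\omega)$ to a direct sum of twisted shifts of $E$, then the first map is zero in $\MF(\omega)$, so $E^{i+1}\cong E^i\oplus E^i(-1)[1]$ is again such a sum. By induction, $E$ is a direct summand of $E^{n+1}=E/\m E$.

Both maps of $E/\m E$ are zero, so it is a finite direct sum of objects $\kk(a)[b]$. Since $\End(E)=\C$, the identity of $E$ factors through one of them. Since also $\End(\kk)=\C$, the object $E$ is isomorphic to that summand.
\end{proof}

\begin{lem}\label{lem_vanish}
Every natural transformation $\eta\colon\Id\to(1)$ on $\MF(\omega)$ satisfies $\eta_{\kk}=0$.
\end{lem}

\begin{proof}
For $d\geq4$ this is immediate from Lemma~\ref{lem_hom}(3). Let $d=3$. Fix a Koszul factorization $K(S_1,\gamma)\cong\kk$, so that $\eta_{\kk}$ becomes a skew form $\alpha\in(\Lambda^2S_1)^*$. We test $\alpha$ against $\pi\colon L_v\to\kk$, where $v\neq0$ and $\omega(v)=0$.

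Write $\omega=\sum_s\ell_sg_s$ with $\ell_s\in U_v$ and $g_s\in S_2$, and put $\gamma_v=\sum_s\ell_s\otimes g_s$. By exactness of the Koszul complex, $\gamma_v-\gamma=\iota\beta$ for some $\beta\in\Lambda^2S_1\otimes S_1$. As $\iota(e^\beta)=\iota\beta\wedge e^\beta$, exterior multiplication by $e^\beta$ is a map $K(U_v,\gamma_v)\to K(S_1,\gamma)$. It lifts $\pi$, and modulo $\m$ it is the inclusion $\Lambda U_v\subset\Lambda S_1$. Hence $\eta_{\kk}\circ\pi$ is the restriction of $\alpha$ to $\Lambda^2U_v$.

Represent $\eta_{L_v}$ by $\psi\colon K(U_v,\gamma_v)_0\to L_v(1)$. For $\ell\in U_v$, the condition $\psi A=0$ gives
\[
0=\psi(1\otimes\ell+\gamma_v\wedge\ell)=t^2\,\psi(\tau\wedge\ell),
\quad\text{where}\quad
\tau=\sum_sg_s(v)\ell_s=\sum_i\partial_i\omega(v)\,x_i.
\]
Thus $\psi(\tau\wedge\ell)=0$. Naturality says that $\eta_{\kk}\circ\pi=\pi(1)\circ\eta_{L_v}$, and therefore
\begin{equation}\label{eq_tangent}
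\alpha(\tau\wedge\ell)=0\qquad\text{for all }\ell\in U_v.
\end{equation}

Choose coordinates so that no coordinate point lies on $X$, and put $w_j=\sum_i\alpha(x_i\wedge x_j)\,\partial_i\omega$. Taking $\ell=v_ix_j-v_jx_i$ in \eqref{eq_tangent} and letting $v$ vary, we see that the cubic $x_iw_j-x_jw_i$ vanishes on $X$. So it is a scalar multiple of $\omega$. As $n\geq2$, it also vanishes at a coordinate point, so it is zero. Euler's formula and the skew symmetry of $\alpha$ now give
\[
3\,\omega\,w_j=\sum_ix_iw_j\,\partial_i\omega=x_j\sum_iw_i\,\partial_i\omega=0.
\]
Hence every $w_j$ is zero, and $\alpha=0$ because the $\partial_i\omega$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_residue}(1)]
Fix $i$. Since $\Phi$ is fully faithful, the morphisms $x_i\colon\Phi(F)\to\Phi(F)(1)\cong\Phi(F(1))$ come from a natural transformation $\Id\to(1)$ on $\MF(\omega)$. By Lemma~\ref{lem_vanish}, $x_i$ is zero on $\Phi(\kk)$. Moreover $\End(\Phi(\kk))=\End(\kk)=\C$, so Lemma~\ref{lem_split} applies to $\Phi(\kk)$.
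\end{proof}

\subsection{Recovering the cone}
For $v\in\C^{n+1}$, let $\epsilon_v\in\Hom(\kk,\kk(-1)[1])$ be the class of the extension of $S/(\omega)$-modules
\[
0\to\kk(-1)\xrightarrow{\ t\ }L_v/t^2L_v\to\kk\to0.
\]
This extension is the pushout of $0\to\m/\m^2\to S/\m^2\to\kk\to0$ along evaluation of linear forms at $v$. Hence $v\mapsto\epsilon_v$ is linear.

\begin{proof}[Proof of Theorem~\ref{thm_residue}(2)]
We first show that $\epsilon_v\in C_\omega$ if and only if $\omega(v)=0$.

Suppose $\omega(v)=0$. If $v\neq0$, take $u=\pi\colon L_v\to\kk$, and if $v=0$, take $u=\mathrm{id}_{\kk}$. In both cases $u$ is nonzero and factors through $L_v/t^2L_v$, so $\epsilon_v\circ u=0$. The second condition in \eqref{eq_test} is Lemma~\ref{lem_hom}(2).

Conversely, let $u\colon F\to\kk$ be nonzero and satisfy \eqref{eq_test} for $\epsilon=\epsilon_v$. Take $F$ minimal. By \eqref{eq_minimal}, the module $F_1$ is generated in degrees at most one. Since $\epsilon_v\circ u=0$, the morphism $u$ lifts to $L_v/t^2L_v$. The lift is represented by a nonzero homomorphism $\bar\psi\colon F_0\to L_v/t^2L_v$ with $\bar\psi A=0$. As $F_0$ is free, $\bar\psi$ lifts to a homomorphism of $S$-modules $\psi\colon F_0\to L_v$. Then $\psi A$ maps $F_1$ into $t^2L_v$, which is zero in degrees at most one. So $\psi A=0$, and
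\[
\omega(v)\,t^d\,\psi=\psi AB=0.
\]
Since $\psi\neq0$, we get $\omega(v)=0$.

It remains to show that $v\mapsto\epsilon_v$ is bijective. Suppose $\epsilon_z=0$. By what we just proved, $\{\omega=0\}$ is invariant under translation by $\C z$. Then the form $\sum_iz_i\,\partial_i\omega$ of degree $d-1$ vanishes on $X$, so it is zero, and $z=0$. The map is thus injective, and it is bijective by Lemma~\ref{lem_hom}(1).
\end{proof}

\section{Categorical Torelli theorem in the coprime case}\label{sec_torelli}

\begin{thm}\label{thm_pair}
Let $\omega$ and $\omega'$ define smooth hypersurfaces $X,X'\subset\PP^n$ of degree $d\geq3$, $n\geq2$. If an equivalence $\Phi\colon\MF(\omega)\to\MF(\omega')$ commutes with the twist functors, then $X$ and $X'$ are projectively equivalent.
\end{thm}

\begin{proof}
By Theorem~\ref{thm_residue}(1), after composing $\Phi$ with a twist and a shift we may assume $\Phi(\kk)\cong\kk$. Then $\Phi(\kk(-j)[1])\cong\kk(-j)[1]$ for all $j$. So $\Phi$ induces a linear isomorphism between the spaces $\Hom(\kk,\kk(-1)[1])$ of the two categories. It preserves the conditions \eqref{eq_test}, and hence carries $C_\omega$ onto $C_{\omega'}$. By Theorem~\ref{thm_residue}(2), a linear automorphism of $\C^{n+1}$ carries $\{\omega=0\}$ onto $\{\omega'=0\}$.
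\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_torelli}]
Any two hyperplanes are projectively equivalent, and so are any two smooth quadrics. Let $d\geq3$. By Theorem~\ref{thm_inputs}(1) there is an equivalence $\Phi\colon\MF(\omega)\to\MF(\omega')$, where $\omega,\omega'$ are the equations of $X,X'$. Choose integers $p,q$ with $p(n+1)+qd=1$. Theorem~\ref{thm_inputs}(2) and the identity $(d)=[2]$ give
\[
(1)\cong\mathbb{S}^{-p}\,[\,p(n+1)+2q\,]
\]
on both categories. A $\C$-linear equivalence commutes with Serre functors \cite[Lemma 1.30]{Huy}. Hence $\Phi$ commutes with the twist functors, and Theorem~\ref{thm_pair} applies.
\end{proof}

\section{Categorical Torelli theorem with the rotation functor}\label{sec_rotation}

\begin{proof}[Proof of Theorem~\ref{thm_rotation}]
Again we may assume $d\geq3$. By \cite[Theorem 6.13]{BFK}, the equivalence in Theorem~\ref{thm_inputs}(1) can be chosen so that the twist corresponds to the rotation functor. Then $\Phi$ induces an equivalence $\MF(\omega)\to\MF(\omega')$ commuting with the twist functors, and Theorem~\ref{thm_pair} applies.
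\end{proof}

\end{document}
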